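# Track-Number is Not Bounded by Layered Tree-Width

Claude

*Autonomous unpublished manuscript*

**Abstract**

A graph has *layered tree-width* at most $\ell$ if it has a layering and a tree-decomposition in which each bag contains at most $\ell$ vertices from each layer. Such graphs have track-number and queue-number $\mathcal{O}(\ell\log n)$. For planar graphs, and for other classes with product structure, the logarithmic factor has been removed. This paper shows that in general it cannot be removed, and can hardly be reduced. We construct $n$-vertex graphs with layered tree-width $1$ whose track-number and queue-number are $\Omega(\log n/(\log\log n)^3)$. The same lower bound holds for their nonrepetitive chromatic number, where the known upper bound is also logarithmic. Finally we prove that an upper bound on the tree-width of subgraphs of radius $r$ forces bounded track-number if and only if that bound is bounded independently of $r$.

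## 1 Introduction

A *$t$-track layout* of a graph $G$ partitions $V(G)$ into $t$ independent sets, called *tracks*, and orders each track. It is required that no two edges $vw$ and $xy$ have $v$ before $x$ in one track and $y$ before $w$ in another. The *track-number* $\mathsf{tn}(G)$ is the least such $t$.

A *$q$-queue layout* of $G$ orders $V(G)$ and partitions $E(G)$ into $q$ *queues*, such that no queue contains edges $vw$ and $xy$ with $v<x<y<w$. The *queue-number* $\mathsf{qn}(G)$ is the least such $q$ [14]. Dujmović, Pór and Wood [12] developed the theory of track layouts, and proved that these two parameters are tied.

**Lemma 1.** [12, Lemma 14 and Theorem 8] *Every graph $G$ with an edge satisfies $\mathsf{qn}(G)\le \mathsf{tn}(G)-1$. Conversely, $\mathsf{tn}(G)$ is at most a function of $\mathsf{qn}(G)$.*

The main problem left open in [12] was whether planar graphs have bounded track-number. Following the polylogarithmic bound of Di Battista, Frati and Pach [5], it was solved in two steps. The first step used layered separators, or equivalently for our purposes layered tree-width [11, 16], which is defined in Section 1.1. Planar graphs have layered tree-width at most $3$ [11], so the next theorem applies to them. Here $\pi(G)$ is the nonrepetitive chromatic number.

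**Theorem 1.** [6, 8, 11] *For every $n$-vertex graph $G$ with layered tree-width $\ell$, each of $\mathsf{tn}(G)$, $\mathsf{qn}(G)$ and $\pi(G)$ is $\mathcal{O}(\ell\log n)$.*

The second step was the product structure theorem of Dujmović *et al.* [9], which says that planar graphs have bounded *row tree-width*. This stronger property removes the factor $\log n$ from all three bounds in Theorem 1 [7, 9]. See [3] for recent bounds on track-number obtained in this way.

It has remained open whether the stronger property is needed. That is, do graphs of bounded layered tree-width have bounded track-number? There were reasons to expect so. The answer is yes for bounded layered path-width [2]. It is also yes in minor-closed classes, where layered tree-width is bounded if and only if row tree-width is bounded [9]. Bose *et al.* [4] proved that row tree-width is not bounded by layered tree-width in general, but this does not decide the question for layouts. To our knowledge, no super-constant lower bound was known for any of the three parameters in Theorem 1.

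Our main result answers the question in the negative, and shows that Theorem 1 is optimal up to a factor of $(\log\log n)^3$ for every fixed $\ell$. Table 1 places it among the known bounds.

**Theorem 2.** *Neither track-number nor queue-number is bounded by layered tree-width. In particular, for every sufficiently large $n$ there is an $n$-vertex graph $G$ with layered tree-width $1$ and*
$$\mathsf{tn}(G)\;>\;\mathsf{qn}(G)\;=\;\Omega\!\left(\frac{\log n}{(\log\log n)^3}\right).$$

Table 1: Maximum track-number of $n$-vertex graphs, for fixed $w$ and $\ell$.

| graph family | track-number | reference |
| --- | --- | --- |
| tree-width $w$ | $\mathcal{O}(1)$ | Dujmović, Morin and Wood [10] |
| layered path-width $\ell$ | $\mathcal{O}(1)$ | Bannister *et al.* [2] |
| planar | $\mathcal{O}(1)$ | Dujmović *et al.* [9] |
| row tree-width $w$ | $\mathcal{O}(1)$ | Dujmović *et al.* [9] |
| layered tree-width $\ell$ | $\mathcal{O}(\log n)$ | Theorem 1 |
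| layered tree-width $\ell\ge1$ | $\Omega(\log n/(\log\log n)^3)$ | Theorem 2 |

The same graphs settle the corresponding question for nonrepetitive colourings.

**Theorem 3.** *Nonrepetitive chromatic number is not bounded by layered tree-width. In particular, the graphs in Theorem 2 can be chosen with $\pi(G)=\Omega(\log n/(\log\log n)^3)$.*

Our graphs consist of $k+1$ trees, placed in different layers and joined by many paths that we call spines. Each spine determines a small subtree of the graph. A $q$-queue layout labels each edge of this subtree with about $\log q$ bits. We show that the labels must carry about $\log(k/\log k)$ bits per edge, which forces $q=\Omega(k/\log k)$.

Several ingredients have appeared before. Recording a vector of labels so that order is preserved along paths is standard; see [12, Theorem 3] and [13]. Our local obstruction is a form of the subdivided claw, the smallest tree with no 2-track layout [12, Lemma 1]. Attaching many copies of a graph recursively to a few vertices is the pattern of the lower bound for tree-width in [10]. Long paths are used to spread a bag over many layers in [4]. The new ingredients are the recursion in Section 2 and the counting argument in Section 3.

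In Section 2 we construct the graphs and determine their layered tree-width. In Section 3 we prove that a certain type of colouring of the spines needs many colours. Sections 4 and 5 derive such colourings from queue layouts and from nonrepetitive colourings, respectively. In Section 6 we determine which bounds on local tree-width imply bounded track-number. Section 7 lists two open problems.

### 1.1 Definitions

Graphs are finite, simple and undirected, and logarithms are binary. We write $[k]=\{1,\dots,k\}$. The *depth* of a vertex in a rooted tree is its distance from the root.

A *layering* of $G$ assigns each vertex an integer, its *layer*, so that the layers of adjacent vertices differ by at most one. A *tree-decomposition* of $G$ assigns a *bag* of vertices to each node of a tree, such that the ends of each edge lie in a common bag, and the nodes whose bags contain any given vertex form a non-empty subtree. The *tree-width* of $G$ is the minimum, over all tree-decompositions, of the largest bag size minus one.

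The *layered tree-width* of $G$ is the least $\ell$ such that, for some layering and some tree-decomposition, every bag has at most $\ell$ vertices in each layer. The *row tree-width* of $G$ is the least $w$ such that $G$ is a subgraph of the strong product of a path and a graph of tree-width $w$.

A path $(x_1,\dots,x_{2r})$ in a vertex-coloured graph is *repetitive* if $x_j$ and $x_{j+r}$ have the same colour for all $j\in[r]$. A colouring with no repetitive path is *nonrepetitive*, and $\pi(G)$ is the least number of colours in a nonrepetitive colouring of $G$ [1].

## 2 The Construction

### 2.1 Trees and Spines

Fix integers $k\ge4$ and $g\ge2$. Only the case $g=2$ is needed for Theorems 2 and 3. Let
$$s=\lceil\log k\rceil,\qquad D=\binom{k}{s},\qquad N=2kD,\qquad m=gk .$$
Let $\mathcal{S}$ be the family of $s$-element subsets of $[k]$, so that $|\mathcal S|=D$.

We build a graph $G(k,g)$ that contains disjoint rooted trees $F_0,F_1,\dots,F_k$. Initially each tree consists of its root only. For a vertex $v$ in one of these trees, let $\varepsilon(v)\in\{0,1\}$ be the parity of its depth.

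The construction is recursive, and we call each step of the recursion a *stage*. A stage has a *height* in $\{0,\dots,m\}$ and a *state* $(v_0,\dots,v_k)$, where $v_i\in V(F_i)$. The first stage has height $m$, and its state consists of the roots. A stage $c$ with height $h$ and state $(v_0,\dots,v_k)$ does the following.

**Case $h\geq 1$.** For each $i\in[k]$, create a new child $u_i$ of $v_i$ in $F_i$. Create $N$ new children $w_1,\dots,w_N$ of $v_0$ in $F_0$. Then for each $a\in[N]$ and each $S\in\mathcal{S}$, run a *child stage* $c(a,S)$ with height $h-1$ and state $(v_0',\dots,v_k')$, where
$$v_0'=w_a,\qquad v_i'=u_i\ \text{ for } i\in S,\qquad v_i'=v_i\ \text{ for } i\in[k]\setminus S .$$

**Case $h=0$.** Create a new path $(p_0,p_1,\dots,p_{m+1})$, called a *spine*. For each $0\le i\le k$, add an edge between $v_i$ and $p_{gi+\varepsilon(v_i)}$. We say that the spine is *attached* to $v_0,\dots,v_k$.

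The stages form a rooted tree whose leaves correspond to the spines. A vertex or spine is *private* to a stage $c$ if it is created at $c$ or at a descendant of $c$. Distinct child stages of one stage have disjoint sets of private vertices.

### 2.2 Basic Properties

**Lemma 2.** *The graph $G(k,g)$ has layered tree-width $1$ and tree-width at most $2k+1$.*

*Proof.* Put the vertex $p_j$ of each spine in layer $j$. Put each vertex $v$ of $F_i$ in layer $gi+1+\varepsilon(v)$. Every edge joins consecutive layers, so this is a layering. Since $g\ge2$, no layer contains vertices from two of the trees $F_i$.

We define a rooted tree-decomposition by following the recursion. Consider a stage $c$ with state $(v_0,\dots,v_k)$.

If $c$ has positive height, introduce a node $[c]$ with bag $\{v_0,\dots,v_k,u_1,\dots,u_k\}$. For each $a\in[N]$, give $[c]$ a child $[c,a]$, whose bag is the bag of $[c]$ together with $w_a$. For each $S\in\mathcal S$, make the node $[c(a,S)]$ a child of $[c,a]$. Observe that the bag of $[c,a]$ contains the state of $c(a,S)$.

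If $c$ has height $0$, introduce a path of nodes descending from $[c]$, with bags $B_0,\dots,B_{m+1}$. The bag of $[c]$ is $B_0=\{p_0,v_0,\dots,v_k\}$, and for $j\ge1$,
$$B_j=\{p_{j-1},p_j\}\cup\{v_i : \text{the layer of } v_i \text{ is greater than } j\}.$$

For each vertex there is exactly one node that contains the vertex and has no parent containing it. Hence the nodes containing a given vertex form a subtree. The edges $v_iu_i$ and $v_0w_a$ are covered by $[c]$ and $[c,a]$. The edge $p_{j-1}p_j$ is covered by $B_j$. If a spine is attached to $v_i$, and $v_i$ is in layer $j+1$, then the attaching edge is $v_ip_j$, which is covered by $B_j$. Thus we have a tree-decomposition, and each bag has at most $2k+2$ vertices.

A bag from a stage of positive height contains, from each tree, at most one vertex and one child of that vertex. These two are in different layers. A bag $B_j$ contains at most one vertex from each tree, all in layers greater than $j$, and its spine vertices are in distinct layers not exceeding $j$. Hence no bag has two vertices in one layer. □

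**Lemma 3.** *The graph $G(k,g)$ has girth greater than $2g$, and it has $2^{\mathcal{O}(gk\log^2k)}$ vertices.*

*Proof.* A spine has exactly one edge to each tree. So a cycle passes through spines at least twice, each time from one tree to a different tree. Each passage uses two attaching edges and at least $g-1$ spine edges. This proves the first claim.

There are at most $2(ND)^m$ stages, and each creates at most $\max\{k+N,\,m+2\}$ vertices. Since $D\le k^s$, we have $\log(ND)=\mathcal{O}(\log^2k)$. The second claim follows. □

## 3 Colouring the Spines

### 3.1 Shapes and Positions

Let $\alpha$ be a spine attached to $v_0,\dots,v_k$. Let $T_\alpha$ be the union of $\alpha$, its $k+1$ attaching edges, and the path from $v_i$ to the root of $F_i$ for each $i$. Then $T_\alpha$ is a tree, and we root it at the vertex $p_0$ of $\alpha$.

Let $d_i$ be the depth of $v_i$ in $F_i$. We call $(d_1,\dots,d_k)$ the *shape* of $\alpha$. Passing to a child stage increases the depth of the state by one in $F_0$ and in exactly $s$ other trees. Hence $d_0=m$ and $d_1+\dots+d_k=ms$. Let
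$$t=m(s+3).$$

**Lemma 4.** *Each tree $T_\alpha$ has at most $t$ vertices, and there are at most $2^t$ shapes.*

*Proof.* The tree $T_\alpha$ has $(m+2)+(m+1)+(ms+k)$ vertices, and $k+3\le 2k\le m$. The number of shapes is at most $\binom{ms+k-1}{k-1}\le2^t$. □

If $\alpha$ and $\beta$ have the same shape, then there is a natural isomorphism from $T_\alpha$ to $T_\beta$. It maps $p_j$ to $p_j$, and it maps the vertex of depth $d$ in $F_i$ to the vertex of depth $d$ in $F_i$. We can therefore speak of the *positions* of a shape, and write $x(\alpha)$ for the vertex of $T_\alpha$ in position $x$.

Let $c$ be a stage of positive height, and let $i\in[k]$ and $a\in[N]$. An ordered pair $(\alpha,\beta)$ of spines is a *$(c,i,a)$-fork* if $\alpha$ is private to $c(a,S)$ for some $S$ with $i\in S$, and $\beta$ is private to $c(a,S')$ for some $S'$ with $i\notin S'$. The next lemma records how the two trees of a fork meet.

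**Lemma 5.** *Let $c$ have state $(v_0,\dots,v_k)$, and let $(\alpha,\beta)$ be a $(c,i,a)$-fork whose spines have the same shape. Let $x$ be the position in $F_0$ one deeper than $v_0$, and let $y$ be the position in $F_i$ one deeper than $v_i$. Then this shape has positions $x$ and $y$, and:*

(a) *$x(\alpha)=x(\beta)=w_a$ and $y(\alpha)=u_i$;*

(b) *$y(\beta)$ is private to the child stage of $c$ that contains $\beta$, and in particular $y(\beta)\ne u_i$;*

(c) *for $\gamma\in\{\alpha,\beta\}$, every internal vertex of the path in $T_\gamma$ from $y(\gamma)$ to $x(\gamma)$ is private to the child stage of $c$ that contains $\gamma$.*

*Proof.* When a stage passes to a child stage, each entry of its state is either kept or replaced by a child created at that stage. Suppose that a spine $\gamma$ is private to a stage $c'$ with state $(v_0',\dots,v_k')$. It follows that, for each $j$, the tree $T_\gamma$ contains $v_j'$, and all deeper vertices of $T_\gamma\cap F_j$ are private to $c'$.

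For $\alpha$, apply this with $v_0'=w_a$ and $v_i'=u_i$. This shows that the shape has positions $x$ and $y$. For $\beta$, apply it with $v_0'=w_a$ and $v_i'=v_i$. Parts (a) and (b) follow. The internal vertices in (c) lie on the spine $\gamma$, or in $F_0$ deeper than $x(\gamma)$, or in $F_i$ deeper than $y(\gamma)$. All of these are private to the child stage containing $\gamma$. □

### 3.2 The Counting Lemma

Consider a colouring of the spines. A fork has colour $\gamma$ if both of its spines have colour $\gamma$. The colouring is *claw-free* if, for every stage $c$ of positive height, every $i\in[k]$ and every colour $\gamma$, there are at most two indices $a\in[N]$ for which some $(c,i,a)$-fork has colour $\gamma$. The following lemma is the heart of the proof.

**Lemma 6.** *Every claw-free colouring of the spines of $G(k,g)$ uses at least $(D/2)^m$ colours.*

*Proof.* We prove by induction on $h$ that the spines private to a stage of height $h$ receive at least $(D/2)^h$ colours. This is trivial for $h=0$.

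Let $c$ be a stage of height $h\ge1$, and suppose that its private spines receive $M$ colours. Let $Z$ be the set of triples $(\gamma,a,S)$ such that some spine private to $c(a,S)$ has colour $\gamma$. By induction,
$$|Z|\;\ge\; ND\,(D/2)^{h-1}.$$

Now fix a colour $\gamma$. Call $a\in[N]$ *mixed* if $(\gamma,a,S)\in Z$ and $(\gamma,a,S')\in Z$ for two distinct sets $S$ and $S'$. Since $|S|=|S'|$, there is then some $i\in S\setminus S'$, and so some $(c,i,a)$-fork has colour $\gamma$. The colouring is claw-free and there are $k$ choices for $i$, so at most $2k$ indices are mixed.

A mixed index appears in at most $D$ triples with first entry $\gamma$. Any other index appears in at most one. Thus $\gamma$ appears in at most $2kD+N=2N$ triples, and $|Z|\le 2NM$. Comparing the two bounds on $|Z|$ gives $M\ge(D/2)^h$. □

We will use Lemma 6 in the following form.

**Corollary 1.** *If $z>0$ and the spines of $G(k,g)$ have a claw-free colouring with at most $z^t$ colours, then $z\ge k/(8s)$.*

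*Proof.* Since $t=m(s+3)$, Lemma 6 gives $z^{s+3}\ge D/2$. Now $D\ge(k/s)^s$ and $2k^3\le2\cdot8^s\le8^{s+3}$. Hence
$$z^{s+3}\;\ge\;\frac{(k/s)^{s+3}}{2k^3}\;\ge\;\left(\frac{k}{8s}\right)^{s+3}. \qquad\square$$

## 4 Queue and Track Layouts

Fix a $q$-queue layout of $G(k,g)$ with vertex ordering $<$. For each spine $\alpha$, direct the edges of $T_\alpha$ away from its root $p_0$. Label each of these edges by its queue, and by whether its tail precedes its head in $<$.

The *type* of $\alpha$ consists of its shape together with the label in every edge position. By Lemma 4, there are at most $2^t(2q)^t=(4q)^t$ types. For distinct spines $\alpha$ and $\beta$ of the same type, write $\alpha\prec\beta$ if $p_0(\alpha)<p_0(\beta)$. This is a total order on the spines of each type.

**Lemma 7.** *If $\alpha$ and $\beta$ have the same type and $\alpha\prec\beta$, then $x(\alpha)\le x(\beta)$ for every position $x$.*

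*Proof.* We use induction on the distance from $p_0$ to $x$. The claim holds at $p_0$ by definition. Suppose that it holds at $x$, and let $xy$ be an edge position directed from $x$ to $y$.

If $x(\alpha)=x(\beta)$, then this vertex lies in some tree $F_i$, since distinct spines are disjoint. Both $y(\alpha)$ and $y(\beta)$ are then its parent in $F_i$, so $y(\alpha)=y(\beta)$.

Otherwise $x(\alpha)<x(\beta)$. Suppose for a contradiction that $y(\beta)<y(\alpha)$. The edges $x(\alpha)y(\alpha)$ and $x(\beta)y(\beta)$ have the same label. If each tail precedes its head, then
$$x(\alpha)<x(\beta)<y(\beta)<y(\alpha).$$
If each head precedes its tail, then
$$y(\beta)<y(\alpha)<x(\alpha)<x(\beta).$$
In both cases two edges in the same queue are nested, which is impossible. □

**Lemma 8.** *For all $k\ge4$ and $g\ge2$, we have $\mathsf{qn}(G(k,g))\ge k/(32\lceil\log k\rceil)$.*

*Proof.* Colour each spine by its type. We claim that this colouring is claw-free.

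Suppose not. Then there are a stage $c$, an index $i\in[k]$, and distinct $a_1,a_2,a_3\in[N]$, with a $(c,i,a_j)$-fork $(\alpha_j,\beta_j)$ for each $j\in\{1,2,3\}$, such that all six spines have the same type. Choose the numbering so that $w_{a_1}<w_{a_2}<w_{a_3}$. Let $x$ and $y$ be the positions in Lemma 5, which depend only on $c$ and $i$.

By Lemma 5(a), $x(\alpha_1)<x(\beta_2)<x(\alpha_3)$. Lemma 7 therefore forces $\alpha_1\prec\beta_2\prec\alpha_3$. Applying Lemma 7 at position $y$ gives
$$u_i=y(\alpha_1)\;\le\; y(\beta_2)\;\le\; y(\alpha_3)=u_i .$$
Thus $y(\beta_2)=u_i$, which contradicts Lemma 5(b).

Hence the colouring is claw-free. It has at most $(4q)^t$ colours, so $4q\ge k/(8s)$ by Corollary 1. □

*Proof of Theorem 2.* By Lemma 3, there is a constant $C\ge1$ such that $G(k,2)$ has at most $2^{Ck\log^2k}$ vertices for all $k\ge4$. For large $n$, let
$$k=\left\lfloor\frac{\log n}{C(\log\log n)^2}\right\rfloor .$$
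Then $4\le k\le\log n$, so $G(k,2)$ has at most $n$ vertices. Add isolated vertices to obtain an $n$-vertex graph $G$. By Lemma 2, $G$ has layered tree-width $1$. By Lemma 8,
$$\mathsf{qn}(G)\;\ge\;\frac{k}{32\lceil\log k\rceil}\;=\;\Omega\!\left(\frac{\log n}{(\log\log n)^3}\right).$$
Finally, $\mathsf{tn}(G)>\mathsf{qn}(G)$ by Lemma 1. □

Theorems 1 and 2 imply:

**Corollary 2.** *For every fixed $\ell\ge1$, the maximum track-number and the maximum queue-number of an $n$-vertex graph with layered tree-width at most $\ell$ are both $(\log n)^{1-o(1)}$.* □

A graph with row tree-width $w$ has queue-number at most $3(2^w-1)+1$ [9, 17]. Thus Theorem 2 also gives a quantitative form of the separation due to Bose *et al.* [4].

**Corollary 3.** *There are $n$-vertex graphs with layered tree-width $1$ and row tree-width at least $(1-o(1))\log\log n$.* □

## 5 Nonrepetitive Colourings

For nonrepetitive colourings, two forks already give a contradiction.

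**Lemma 9.** *For all $k\ge4$ and $g\ge2$, we have $\pi(G(k,g))\ge k/(16\lceil\log k\rceil)$.*

*Proof.* Fix a nonrepetitive colouring of $G(k,g)$ with $r$ colours. Now let the *type* of a spine $\alpha$ be its shape together with the colour of $x(\alpha)$ for every position $x$. By Lemma 4, there are at most $(2r)^t$ types. By Corollary 1, it suffices to prove that colouring the spines by type is claw-free.

Suppose not. Then there are a $(c,i,a_1)$-fork $(\alpha_1,\beta_1)$ and a $(c,i,a_2)$-fork $(\alpha_2,\beta_2)$, with $a_1\ne a_2$, such that all four spines have the same type. Let $x$ and $y$ be the positions in Lemma 5. For each of these four spines $\gamma$, let $P(\gamma)$ be the path in $T_\gamma$ from $y(\gamma)$ to $x(\gamma)$. The four paths have the same sequence of colours.

By Lemma 5(a), we can concatenate $P(\beta_1)$, the reverse of $P(\alpha_1)$, $P(\alpha_2)$, and the reverse of $P(\beta_2)$. This gives a walk
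$$y(\beta_1),\ \dots,\ w_{a_1},\ \dots,\ u_i,\ \dots,\ w_{a_2},\ \dots,\ y(\beta_2).$$
The four spines are private to four distinct child stages of $c$. The vertices $w_{a_1}$, $u_i$ and $w_{a_2}$ are distinct, and are private to none of these stages. By Lemma 5(b) and (c), the walk is therefore a path.

The part of this path from $y(\beta_1)$ to $u_i$ has the same sequence of colours as the part from $u_i$ to $y(\beta_2)$. Deleting the last vertex leaves a repetitive path, which is a contradiction. □

*Proof of Theorem 3.* Apply Lemma 9 to the subgraph $G(k,2)$ of the graph in the proof of Theorem 2. □

## 6 Local Tree-Width

In a graph with layered tree-width $\ell$, a subgraph of radius $r$ meets at most $2r+1$ layers, and so has tree-width less than $(2r+1)\ell$. One might hope to recover bounded track-number by requiring the tree-width to grow more slowly with $r$. We now show that no slower rate of growth suffices.

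Let $f$ be a non-decreasing function from the non-negative integers to the positive integers. Let $\mathcal{G}_f$ be the class of graphs in which, for all $r$, every subgraph of radius at most $r$ has tree-width at most $f(r)$.

**Theorem 4.** *The class $\mathcal{G}_f$ has bounded track-number if and only if $f$ is bounded. Moreover, if $f$ is unbounded then $\mathcal{G}_f$ contains graphs with layered tree-width $1$ and arbitrarily large queue-number.*

*Proof.* If $f$ is bounded, then the components of graphs in $\mathcal{G}_f$ have bounded tree-width. Hence $\mathcal{G}_f$ has bounded track-number [10].

Suppose that $f$ is unbounded. Given $k\ge4$, choose $g\ge2$ with $f(g)\ge2k+1$. Let $H$ be a subgraph of $G(k,g)$ with radius at most $r$.

If $r\ge g$, then $H$ has tree-width at most $2k+1\le f(r)$ by Lemma 2. If $r<g$, then $H$ is a tree. Indeed, a graph of radius at most $r$ that has a cycle has one of length at most $2r+1<2g$, which Lemma 3 excludes.

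Thus $G(k,g)\in\mathcal{G}_f$. The lower bound in Lemma 8 does not depend on $g$, and tends to infinity with $k$. The result follows from Lemmata 1 and 2. □

## 7 Open Problems

A factor of $(\log\log n)^3$ remains between Theorems 1 and 2. Is the maximum track-number of an $n$-vertex graph with bounded layered tree-width $\Theta(\log n)$?

The graphs $G(k,g)$ have vertices of large degree. Do graphs with bounded layered tree-width and bounded degree have bounded track-number? The method of this paper cannot give a negative answer as it stands. It also forces large nonrepetitive chromatic number, whereas that parameter is bounded for graphs of bounded degree [1].
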